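# A Short Solution of the Hypothesis Testing Game with Training Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hypothesis testing game with training data of Barni and Tondi, a defender decides whether a test sequence and a training sequence come from the same source. An attacker may alter the test sequence within a distortion budget. We give a short proof of the main result on this game, namely its asymptotic equilibrium and the false negative error exponent attained there. The known derivations of the exponent approximate a limiting region by sets of attackable types. We replace that step with two elementary observations: the average of successful attacks is a feasible point of a convex program, and independent sampling from a strictly feasible point produces successful attacks. The proof also bounds the error probability at every length, with no polynomial factor, and covers sources with arbitrary supports. The results on known sources and on independent training sequences follow in a few lines.

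**Index Terms:** hypothesis testing, adversarial signal processing, game theory, error exponents, change of measure.

## I. Introduction

Statistical tests are often run on data that someone has an interest in disguising. A forger retouches an image before it reaches the forensic analyst, and a spammer rewords a message before it reaches the filter. Moreover, the analyst seldom knows the law of genuine data and has to rely on examples.

Barni and Tondi [1] modelled this situation as a zero-sum game between a Defender (D) and an Attacker (A). Their main result has two parts: the game has an asymptotic equilibrium in which D plays a dominant strategy [1, Theorem 3], and the false negative probability at the equilibrium has an explicit exponent [1, Theorem 4]. Most of the work lies in the second part. The goal of this paper is to prove both with as little machinery as possible.

### A. Prior art

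The game with known sources was introduced in [2], following the limited resources approach of Merhav and Sabbag [3]. With training data, the defender's optimum test is that of Gutman [4].

In [1], the exponent is computed by counting types. The delicate step is the lower bound on the error probability. The optimum training distribution is approximated by types, and one must then find attackable test types that converge to the optimum test distribution while the training type varies. This is done in [1, Lemma 4] by rescaling and rounding attack maps. A further version of that lemma is needed for independent training sequences.

Barni and Tondi later described attacks and indistinguishability regions through transportation maps [5], and we adopt that description. In [6] they proved a generalized Sanov theorem for converging sequences of sets, and noted that it also yields [1, Theorem 4]. That route still requires the convergence of the sets of attackable types. Types are also the tool in the related game of [7], and the monograph [8] gives an account of the whole theory. Streamlined proofs for two-sample testing with no attacker and a fixed false positive level appear in [9].

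The two devices we use are classical. Conditioning on an event and averaging the marginals is Csiszár's argument for Sanov's bound on convex sets [10], revisited in [11]. Change of measure through the data processing inequality is a standard route to large deviation lower bounds (see, e.g., [12]). Our contribution is to apply them to the joint law of the original and attacked symbols, where they remove the approximation step altogether.

### B. Contribution

1. We derive the equilibrium from one identity (Theorem 1, Section IV). This is the argument of [4] and [1] in condensed form.
2. We derive the payoff without counting types, rounding maps, or proving that a sequence of sets converges (Theorem 2, Section V). We also obtain a bound valid at every length, and isolate a degenerate case in which the formula of [1] can fail.
3. We deduce the comparison with known sources (Theorem 3, Section V-B) and the results for independent training sequences (Theorem 4, Section VI).

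Sections II and III fix the notation and define the game. No result of [1] or of its successors is used in the proofs.

## II. Notation and definitions

Let $\mathcal X$ be a finite alphabet and $\mathcal P$ the set of probability mass functions (pmf's) on it. We write $P^n$ for the product measure, $P_{x^n}$ for the type of $x^n$, $\mathcal P_n$ for the set of types of length $n$, and $T(P)$ for a type class. Logarithms are in base 2.

The divergence $\mathcal D(P\|Q)$ is jointly convex, lower semicontinuous, additive over products, and positive unless $P=Q$. Besides the strong law of large numbers, we use two textbook facts [13, Chapters 2 and 11]. First, data processing applied to the indicator of an event $E$ gives

$$
\mathcal D(\pi\|\mu)\ \ge\ \pi(E)\log\frac1{\mu(E)}-1. \tag{1}
$$

Second, $|\mathcal P_n|\le (n+1)^{|\mathcal X|}$ and, for $P\in\mathcal P_n$ and $R\in\mathcal P$,

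$$
(n+1)^{-|\mathcal X|}\,2^{-n\mathcal D(P\|R)}\ \le\ R^n(T(P))\ \le\ 2^{-n\mathcal D(P\|R)}. \tag{2}
$$

For $c>0$, the generalized log-likelihood ratio is

$$
h_c(P,Q)=\mathcal D(P\|U)+c\,\mathcal D(Q\|U),\qquad U=\frac{P+cQ}{1+c}.
$$

It is jointly convex because $\mathcal D$ is, and $h_c(Q,Q)=0$. It is continuous because it equals $(1+c)H(U)-H(P)-cH(Q)$, where $H$ is the entropy. Splitting each logarithm at $U$ gives, for every $R\in\mathcal P$,

$$
\mathcal D(P\|R)+c\,\mathcal D(Q\|R)=h_c(P,Q)+(1+c)\,\mathcal D(U\|R). \tag{3}
$$

## III. The hypothesis testing game with training data

Both players see a training sequence $t^N\sim P_X^N$. Under $H_0$, the test sequence is drawn independently from $P_X^n$. Under $H_1$, A receives an independent sequence $y^n\sim P_Y^n$ and submits a modified sequence $z^n$.

Fix $\lambda>0$, a budget $L\ge0$ (called $D$ in [1]), and a distortion $d\ge0$ with $d(y^n,y^n)=0$. We call $z^n$ *admissible* for $y^n$ if $d(y^n,z^n)\le nL$.

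**Definition 1** (the $HT^{lr}_{tr,c}$ game of [1]).

- D chooses an acceptance region $\Lambda\subseteq\mathcal P_n\times\mathcal P_N$. Let $P_{fp}(\Lambda)$ be the probability, maximized over $R\in\mathcal P$, that the types of a sample from $R^n\times R^N$ fall outside $\Lambda$. The strategy set is $\mathcal S_D=\{\Lambda: P_{fp}(\Lambda)\le2^{-n\lambda}\}$.
- A chooses a map $f$ such that $z^n=f(y^n,t^N)$ is always admissible for $y^n$. These maps form $\mathcal S_A$.
- D minimizes, and A maximizes, $P_{fn}(\Lambda,f)=\Pr\{(P_{z^n},P_{t^N})\in\Lambda\}$.

We put $c=N/n$ and

$$
\delta_n=|\mathcal X|\,\frac{\log[(n+1)(N+1)]}{n},
$$

and assume, as in [1], that $\delta_n\to0$.

## IV. Asymptotic equilibrium of the game

Define

$$
\Lambda^*=\{(P,Q): h_c(P,Q)<\lambda-\delta_n\},\qquad
f^*(y^n,t^N)\in\arg\min_{z^n\ \mathrm{admissible}}h_c(P_{z^n},P_{t^N}).
$$

**Theorem 1** (Asymptotic equilibrium). *For all $P_X$ and $P_Y$:*

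1. *$P_{fp}(\Lambda^*)\le2^{-n(\lambda-2\delta_n)}$.*
2. *Every $\Lambda\in\mathcal S_D$ contains $\Lambda^*$, so $P_{fn}(\Lambda^*,f)\le P_{fn}(\Lambda,f)$ for every $f\in\mathcal S_A$.*
3. *$P_{fn}(\Lambda^*,f)\le P_{fn}(\Lambda^*,f^*)$ for every $f\in\mathcal S_A$.*

*Proof.* By (2) and (3), every pair of types satisfies

$$
2^{-n(h_c(P,Q)+\delta_n)}\ \le\ \max_R\,R^n(T(P))\,R^N(T(Q))\ \le\ 2^{-nh_c(P,Q)}, \tag{4}
$$

where the left inequality comes from $R=U$. Summing the right inequality over the at most $2^{n\delta_n}$ pairs outside $\Lambda^*$ proves 1).

If $\Lambda\in\mathcal S_D$ rejects $(P,Q)$, the middle term of (4) is at most $2^{-n\lambda}$. Hence $h_c(P,Q)\ge\lambda-\delta_n$, which proves 2).

Finally, $f^*$ lands in $\Lambda^*$ whenever some admissible sequence does, which proves 3). ∎

Thus $\Lambda^*$ dominates all of D's strategies, and once D plays it, A is left with the best response $f^*$. This is the sense in which [1, Theorem 3] calls the game dominance solvable and $(\Lambda^*,f^*)$ its only rationalizable equilibrium. As there, the false positive constraint is met in the exponent. Uniqueness is necessarily up to ties, since the output of $f^*$ is immaterial on inputs where every attack fails.

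## V. Analysis of the payoff at the equilibrium

From now on $c$ is fixed, with $n$ running over the integers for which $N=cn$ is an integer. The distortion is additive: $d(y^n,z^n)=\sum_i d(y_i,z_i)$. These are the hypotheses of [1, Theorem 4].

The equilibrium false negative probability is $P_{fn}=\mu_n(E_n)$, where $\mu_n=P_Y^n\times P_X^N$ and

$$
E_n=\{(y^n,t^N):\ h_c(P_{z^n},P_{t^N})<\lambda-\delta_n\ \text{ for some admissible } z^n\}.
$$

For $Q\in\mathcal P$, let $\Gamma^n(Q)$ be the set of types of those $y^n$ that have an admissible $z^n$ with $h_c(P_{z^n},Q)<\lambda-\delta_n$. If one sequence of a type has this property then all do, by permuting $y^n$ and $z^n$ together. As in [1], set

$$
\Gamma^\infty(Q)=\mathrm{cl}\Big(\bigcup_n\Gamma^n(Q)\Big).
$$

Let $S$ be a pmf on $\mathcal X\times\mathcal X$, with marginals $S_Y,S_Z$ and mean distortion $d(S)=\sum_{a,b}S(a,b)d(a,b)$. We call the pair $(S,Q)$ *feasible* if

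$$
d(S)\le L\qquad\text{and}\qquad h_c(S_Z,Q)\le\lambda,
$$

and *strict* if moreover $h_c(S_Z,Q)<\lambda$. The feasible pairs form a compact convex set. A mixture of feasible pairs is strict as soon as it gives positive weight to a strict pair.

For $V\in\mathcal P$, let $\Delta_V$ be the law of $(a,a)$ with $a\sim V$. Then $d(\Delta_V)=0$, and $(\Delta_Q,Q)$ is strict.

**Lemma 1** (Sampling). *Let $(S,Q)$ be strict. There are a pmf $Z$ with $h_c(Z,Q)<\lambda$ and i.i.d. pairs $(y_i,z_i)$ with $y_i\sim S_Y$ such that, almost surely, $P_{z^n}\to Z$ and $z^n$ is admissible for $y^n$ for all large $n$.*

*Proof.* Draw the pairs from $S'=(1-\theta)S+\theta\Delta_{S_Y}$, with $\theta>0$ so small that $Z=S'_Z$ satisfies $h_c(Z,Q)<\lambda$. By the strong law, $P_{z^n}\to Z$ and $d(y^n,z^n)/n\to(1-\theta)d(S)$. If $L>0$, this limit is below $L$. If $L=0$, every pair has zero distortion almost surely. ∎

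**Lemma 2.** *$\Gamma^\infty(Q)=\{S_Y:(S,Q)\text{ is feasible}\}$.*

*Proof.* The right side is closed. It contains each $\Gamma^n(Q)$, as we see by taking for $S$ the joint type of $y^n$ and $z^n$.

Conversely, if $(S,Q)$ is strict, Lemma 1 shows that almost surely $P_{y^n}\in\Gamma^n(Q)$ for all large $n$. Since $P_{y^n}\to S_Y$, we get $S_Y\in\Gamma^\infty(Q)$. Every feasible $(S,Q)$ is a limit of the strict pairs $((1-\theta)S+\theta\Delta_Q,\,Q)$, and $\Gamma^\infty(Q)$ is closed. ∎

We can now prove the main result.

**Theorem 2** (Asymptotic payoff). *Let*

$$
\varepsilon=\min_{Q\in\mathcal P}\Big[c\,\mathcal D(Q\|P_X)+\min_{P\in\Gamma^\infty(Q)}\mathcal D(P\|P_Y)\Big]. \tag{5}
$$

*The minima are attained, and $P_{fn}\le2^{-n\varepsilon}$ for every $n$. Moreover, unless $P_{fn}=0$ for every $n$,*

$$
\lim_{n\to\infty}-\frac1n\log P_{fn}=\varepsilon .
$$

*Proof.* By Lemma 2, $\varepsilon$ is the minimum over feasible pairs of

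$$
I(S,Q)=\mathcal D(S_Y\|P_Y)+c\,\mathcal D(Q\|P_X).
$$

This function is convex and lower semicontinuous, so the minima are attained. Both bounds compare $\mu_n$ with a product measure $\pi_n=S_Y^n\times Q^N$.

*Upper bound on $P_{fn}$: average the successful attacks.* Suppose $P_{fn}>0$, and let $\nu$ be $\mu_n$ conditioned on $E_n$. With $z^n=f^*(y^n,t^N)$, let $S$ be the $\nu$-expectation of the joint type of $(y^n,z^n)$, and let $Q=\mathbb E_\nu P_{t^N}$.

By linearity, $d(S)\le L$. By Jensen's inequality,

$$
h_c(S_Z,Q)\le\mathbb E_\nu\,h_c(P_{z^n},P_{t^N})<\lambda .
$$

So $(S,Q)$ is strict. On the support of $\nu$, both $\pi_n$ and $\mu_n$ are positive, and

$$
\log\frac{\pi_n}{\mu_n}=n\sum_aP_{y^n}(a)\log\frac{S_Y(a)}{P_Y(a)}+N\sum_aP_{t^N}(a)\log\frac{Q(a)}{P_X(a)} .
$$

The $\nu$-expectation of this expression is $nI(S,Q)$. Therefore

$$
\log\frac1{P_{fn}}=\mathbb E_\nu\log\frac{\nu}{\mu_n}=\mathcal D(\nu\|\pi_n)+nI(S,Q)\ \ge\ nI(S,Q)\ \ge\ n\varepsilon. \tag{6}
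$$

*Lower bound on $P_{fn}$: sample from a strict pair.* Let $(S,Q)$ be any strict pair with $I(S,Q)<\infty$. Take $(y_i,z_i)$ from Lemma 1 and, independently, i.i.d. symbols $t_j\sim Q$. Then $(y^n,t^N)\sim\pi_n$.

Almost surely, $z^n$ is eventually admissible and $h_c(P_{z^n},P_{t^N})\to h_c(Z,Q)<\lambda$. Hence $\pi_n(E_n)\to1$. Since $\mathcal D(\pi_n\|\mu_n)=nI(S,Q)$, inequality (1) gives

$$
\limsup_{n\to\infty}-\frac1n\log P_{fn}\ \le\ \lim_{n\to\infty}\frac{I(S,Q)+1/n}{\pi_n(E_n)}=I(S,Q). \tag{7}
$$

If $P_{fn}>0$ for some $n$, the first part supplies a strict pair $(S_0,Q_0)$, and $I(S_0,Q_0)$ is finite by (6). Mix this pair, with weight $\theta>0$, into a minimizer of $I$. The mixture is strict, and its value is at most $(1-\theta)\varepsilon+\theta I(S_0,Q_0)$. Apply (7) to it and let $\theta\to0$. ∎

The minimum in (5) is attained, and $I$ vanishes only when $S_Y=P_Y$ and $Q=P_X$. Hence

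$$
\varepsilon=0\iff P_Y\in\Gamma^\infty(P_X). \tag{8}
$$

In the terminology of [1], $\Gamma^\infty(P_X)$ is the indistinguishability region.

### A. Discussion

*The exceptional case.* If the supports of $P_X$ and $P_Y$ share a symbol, the constant sequences on that symbol belong to $E_n$ for large $n$. So $P_{fn}$ can vanish identically only when the supports are disjoint.

This case is not mentioned in [1], but it has to be excluded. Take $\mathcal X=\{0,1\}$, $P_Y(0)=P_X(1)=1$, Hamming distortion, $L=0$, $c=1$ and $\lambda=2$. Then $h_1(P_Y,P_X)=2$, so $P_{fn}=0$ for every $n$. Yet $(\Delta_{P_Y},P_X)$ is feasible, so (5) gives $\varepsilon=0$. Theorem 2 therefore proves the formula of [1] whenever the attack can succeed at all.

*Other lengths and thresholds.* Suppose that the supports intersect, that $N/n=c_n\to c\in(0,\infty)$, and that D accepts when $h_{c_n}<\lambda_n$, where $\lambda_n\to\lambda$. The exponent is still $\varepsilon$. Indeed, (7) holds because $h_c(P,Q)$ is jointly continuous in $(c,P,Q)$, and a common symbol supplies a strict pair with finite $I$. In the other direction, (6) produces pairs whose limit points are feasible, and lower semicontinuity concludes.

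In particular we may take $\lambda_n=\lambda+\delta_n$, for which (4) shows that the region belongs exactly to $\mathcal S_D$. Together with Theorem 1, this shows that $\min_{\Lambda\in\mathcal S_D}\max_{f\in\mathcal S_A}P_{fn}(\Lambda,f)$ also has exponent $\varepsilon$.

### B. Comparison with the game with known sources

The region $\Gamma^\infty_{ks}(P_X)$ of the game with known sources [2] is defined like $\Gamma^\infty(P_X)$, with the acceptance condition $\mathcal D(P_{z^n}\|P_X)<\lambda-|\mathcal X|\log(n+1)/n$.

**Theorem 3.** *$\Gamma^\infty_{ks}(P_X)$ lies in the interior of $\Gamma^\infty(P_X)$ relative to $\mathcal P$. The two regions differ unless $\Gamma^\infty_{ks}(P_X)=\mathcal P$.*

*Proof.* Let $P\in\Gamma^\infty_{ks}(P_X)$. A limit of joint types gives an $S$ with $S_Y=P$, $d(S)\le L$ and $\mathcal D(S_Z\|P_X)\le\lambda$. By (3) with $Q=R=P_X$, either $S_Z=P_X$ or $h_c(S_Z,P_X)<\mathcal D(S_Z\|P_X)$. In both cases $(S,P_X)$ is strict.

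Since $h_c$ is convex and bounded, there is a $\theta>0$ such that $((1-\theta)S+\theta\Delta_V,\,P_X)$ is feasible for every $V\in\mathcal P$. The marginals $(1-\theta)P+\theta V$ fill a neighbourhood of $P$ in $\mathcal P$, so Lemma 2 gives the first claim.

If the two regions coincide, they form a nonempty open and closed subset of the connected set $\mathcal P$, and hence equal $\mathcal P$. ∎

This is [1, Theorem 5]. The added proviso is needed, since both regions equal $\mathcal P$ when $L$ is large.

## VI. The game with independent training sequences

Suppose now that D uses $\Lambda^*$ with a training sequence $t_D^N$, while A sees only an independent sequence $t_A^K\sim P_X^K$, with $K=c'n$ and $c'>0$. Let $\tilde f(y^n,R)$ be an admissible minimizer of $h_c(P_{z^n},R)$, with ties broken by any fixed rule. The attacker submits $\tilde z^n=\tilde f(y^n,P_{t_A^K})$. Denote the resulting false negative probability by $\tilde P_{fn}$.

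**Theorem 4.** *We have $\tilde P_{fn}\le P_{fn}\le2^{-n\varepsilon}$. Unless $P_{fn}=0$ for every $n$,*

$$
\limsup_{n\to\infty}-\frac1n\log\tilde P_{fn}\ \le\ \min_{Q}\Big[(c+c')\,\mathcal D(Q\|P_X)+\min_{P\in\Gamma^\infty(Q)}\mathcal D(P\|P_Y)\Big],
$$

*and consequently the exponent of $\tilde P_{fn}$ is zero if and only if $P_Y\in\Gamma^\infty(P_X)$.*

*Proof.* If $\tilde f$ succeeds, then $(y^n,t_D^N)\in E_n$. This gives the first claim.

For the second, let $(S,Q)$ be strict with finite $I$. Take $(y_i,z_i)$ from Lemma 1, and draw both training sequences independently from $Q$. Their types converge to $Q$ and $h_c$ is uniformly continuous. So almost surely, for large $n$,

$$
h_c(P_{\tilde z^n},P_{t_D^N})\le h_c(P_{\tilde z^n},P_{t_A^K})+o(1)\le h_c(P_{z^n},P_{t_A^K})+o(1)\ \longrightarrow\ h_c(Z,Q)<\lambda .
$$

Thus $\tilde f$ succeeds with probability tending to one under $S_Y^n\times Q^N\times Q^K$. The divergence of this law from the true one is $n[I(S,Q)+c'\mathcal D(Q\|P_X)]$. Conclude by (1) and mixing, as in Theorem 2. The last claim follows from the two bounds and (8). ∎

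For $c'=c$, this gives the upper bound of [1, Theorem 6] and the equality of the indistinguishability regions [1, Corollary 3].

The remaining bound of [1, Theorem 6] is immediate. Let $\tilde\Gamma^\infty(Q,R)$ be the closure of the set of types, of any length $n$, of those $y^n$ for which $h_c(P_{\tilde f(y^n,R)},Q)<\lambda-\delta_n$. Summing the upper bound in (2) over the polynomially many triples of types gives

$$
\liminf_{n\to\infty}-\frac1n\log\tilde P_{fn}\ \ge\ \inf_{Q,R}\Big[c\,\mathcal D(Q\|P_X)+c'\,\mathcal D(R\|P_X)+\inf_{P\in\tilde\Gamma^\infty(Q,R)}\mathcal D(P\|P_Y)\Big].
$$

## VII. Concluding remarks

Once the attack is described by the joint law of the original and modified symbols, the payoff of the game is the value of a convex program. Averaging turns successful attacks into feasible points, and sampling turns strict points into successful attacks.

The proof of Theorem 2 uses only three properties of $h_c$: it is continuous, it is jointly convex, and it vanishes on the diagonal. The theorem therefore holds for any test statistic with these properties. It would be interesting to know whether a similar argument applies to sources with memory.
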